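# Strongly dense hyperbolic 3-manifold groups: infinitely many closed examples, and all semisimple targets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct infinitely many pairwise incommensurable closed hyperbolic 3-manifolds whose groups embed discretely and strongly densely in SL(4,ℝ), SU(3,1) and Spin(5,1). The first member of the family recovers R. Lee's theorem on Vol3. We show that the exceptional parameters in his theorem are algebraic and dense. We also prove that the group of the knot 5₂, and of infinitely many other hyperbolic knots, embeds strongly densely in every connected semisimple real algebraic group.

## 1. Introduction

A representation of a group into a semisimple algebraic group is *strongly dense* if every pair of non-commuting elements generates a subgroup with Zariski dense image. For a torsion-free lattice in $PSL_2(\mathbb C)$, this says that every non-elementary subgroup has Zariski dense image. It implies faithfulness, because nontrivial normal subgroups are non-elementary.

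### Previous results

Breuillard, Green, Guralnick and Tao [BGGT] introduced the notion and constructed strongly dense free groups. Surface groups were treated by Long, Reid and Wolff [LRW] and by Breuillard, Guralnick and Larsen [BGL].

For 3-manifolds, the best result I know is due to R. Lee [L1]. He considers the curve $\rho_v$ of deformations of the closed manifold Vol3 from [CLT]. He proves that $\rho_v$ is strongly dense in $SL_4(\mathbb R)$ for all $v\in(2,\infty)$ outside an at most countable set, and he obtains examples in $SU(3,1)$ as well. (His statement is phrased for an orbifold group. That group contains infinite dihedral subgroups, so the statement should be read for the manifold group.)

I know of no other finite-volume hyperbolic 3-manifold, up to commensurability, and no other target for which strong density has been proved, apart from targets whose simple factors have type $A_1$. Zariski dense examples made by bending, such as the recent ones in [L2], are not strongly dense, because the bending subgroup has a positive-dimensional centralizer.

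### New results

For $n\ge4$, let $M_n$ be the $n$-fold cyclic branched cover of the figure-eight knot. This *Fibonacci manifold* is closed and hyperbolic [HKM]. Put $\Gamma_n=\pi_1M_n$, $\zeta=e^{2\pi i/n}$ and $\tau=\zeta+\zeta^{-1}\in[0,2)$. Section 2 gives explicit representations $\rho_t:\Gamma_n\to SL_4(\mathbb C)$ for $t\in\mathbb C^*$.

**Theorem 1.** Let $n=2^m$ with $m\geq2$. These manifolds $M_n$ are pairwise incommensurable, and the following hold.

(a) $\rho_t$ is strongly dense for every transcendental $t$.

(b) For every $t>0$, $\rho_t$ is conjugate to a discrete faithful representation into $SL_4(\mathbb R)$, the holonomy of a strictly convex projective structure. There are also arcs of parameters on which $\rho_t$ is conjugate to a faithful convex cocompact representation into $SU(3,1)$, respectively $Spin(5,1)$.

(c) The parameters $t>0$ for which $\rho_t$ is not strongly dense are algebraic, and they are dense in $(0,\infty)$.

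The case $n=4$ is Lee's family, with $v=t+t^{-1}$, up to finite index. So his exceptional set is infinite and dense, and "countable" in his theorem cannot be improved to "finite" or "discrete".

The second theorem removes the restriction on the target. Let $\Gamma$ be the group of a hyperbolic knot, $\phi:\Gamma\to\mathbb Z$ its abelianization, and $\Delta$ its Alexander polynomial. Call $\lambda\in\mathbb C^*$ *admissible* if:

1. $\lambda$ is a simple root of $\Delta$, and $\Delta(\lambda^j)\ne0$ for all $j\ge2$;
2. the representation $\sigma_0(\gamma)=\operatorname{diag}(\lambda^{1/2},\lambda^{-1/2})^{\phi(\gamma)}$ is a limit of faithful representations $\Gamma\to SL_2(\mathbb C)$.

**Theorem 2.** Let $G\neq1$ be a connected semisimple algebraic group over $\mathbb R$, and let $\lambda$ be admissible. Suppose that $|\lambda|=1$, or that $\lambda>0$ and $G$ is split. Then $\Gamma$ has a faithful strongly dense representation into $G(\mathbb R)$.

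**Corollary 3.** There are infinitely many pairwise incommensurable hyperbolic knot groups, including that of $5_2$, each of which embeds strongly densely in $G(\mathbb R)$ for every such $G$. The figure-eight knot group embeds strongly densely in every split $G(\mathbb R)$, in particular in $SL_N(\mathbb R)$ for all $N\ge2$.

No discreteness is claimed in Theorem 2 or Corollary 3.

### Sources of ideas

Playing the hyperbolic parameter against a reducible one is Lee's idea. Degeneration to special subgroups comes from [BGGT, BGL]. Heusener and Porti [HP] proved that $M_n$ has projective deformations for large $n$, and Ballas [Ba] gave an explicit curve for the figure-eight knot complement. Section 5 adapts to general $G$ the deformation theory developed for $SL_N$ in [HPS, HM, BH].

## 2. The representations

Let $n\geq 4$ and $w=ab^{-1}a^{-1}b$. The figure-eight orbifold with cone angle $2\pi/n$ has group
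$$\Pi_n=\langle a,b\mid wa=bw,\ a^n=1\rangle .$$
This is a cocompact lattice in $PSL_2(\mathbb C)$, in which $a$ and $b$ are rotations through $2\pi/n$. The group $\Gamma_n$ is the kernel of the map $\Pi_n\to\mathbb Z/n$ given by $a,b\mapsto1$.

**Lemma 2.1.** Let $X,Y$ be invertible matrices such that $X-X^{-1}=t$ and $Y-Y^{-1}=t'$ are scalars. Put $A=-XY^{-1}$ and
$$a=\begin{pmatrix}A&X\\0&1\end{pmatrix},\qquad c=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad b=cac=\begin{pmatrix}1&0\\X&A\end{pmatrix}.\tag{1}$$
Then $wa=bw$ if and only if $tt'=1$.

*Proof.* Using $A^{-1}X=-Y$, we get
$$w=\begin{pmatrix}t'X&XA^{-1}\\Y&A^{-1}\end{pmatrix}\begin{pmatrix}tY&YA\\X&A\end{pmatrix}=\begin{pmatrix}(tt'-1)XY&X+t'XYA\\tY^2-Y&1+Y^2A\end{pmatrix}.$$
The upper right blocks of $wa$ and $bw$ agree exactly when $tt'=1$. In that case the first column of $w$ is $(0,t)$, so the first columns of $wa$ and $bw$ agree too. The remaining equation is
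$$tX+1+Y^2A=X^2+t'X^2YA+A+AY^2A .$$
Since $X^2=tX+1$, it reduces to $Y^2=t'X^2Y+1-XY$. Both sides equal $t'Y+1$. ∎

**The holonomy.** Lift the rotations $a,b$ to matrices with eigenvalues $\zeta,1$. The matrices $waw^{-1}$ and $b$ are proportional and have the same nonzero trace, so they are equal. We obtain a lift $\sigma:\Pi_n\to GL_2(\mathbb C)$ with $\sigma(\Gamma_n)\subset SL_2(\mathbb C)$.

In a suitably scaled basis of $\zeta$-eigenvectors, $\sigma$ has the form (1) with $A=\zeta$ and $X=z\in\mathbb C^*$. Lemma 2.1 gives
$$(z-z^{-1})(\zeta z^{-1}-\zeta^{-1}z)=1,\quad\text{that is,}\quad y+y^{-1}=\tau-1\ \text{ for }y=z^2/\zeta.\tag{2}$$
Hence $y$ is non-real and $|y|=|z|=1$.

By the two-generator formula [MR, §3.5], the invariant trace field of $\Pi_n$ is $\mathbb Q(\tau,y)$. Its degree is $n/2$ when $n=2^m$. This proves the incommensurability statement in Theorem 1.

**The family.** For $t\in\mathbb C^*$, put
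$$A=\begin{pmatrix}\zeta&0\\0&\zeta^{-1}\end{pmatrix},\qquad X=\begin{pmatrix}p&1\\d&q\end{pmatrix},$$
where
$$p=\frac{\zeta t+t^{-1}}{\zeta-\zeta^{-1}},\qquad q=-\frac{\zeta^{-1}t+t^{-1}}{\zeta-\zeta^{-1}},\qquad d=pq+1=1+\frac{t^2+t^{-2}+\tau}{4-\tau^2}.$$
Then
$$\operatorname{tr}X=t,\qquad \operatorname{tr}(A^{-1}X)=-t^{-1},\qquad\det X=-1.\tag{3}$$
By Cayley–Hamilton, $X$ and $Y=-A^{-1}X$ satisfy Lemma 2.1 with $t'=t^{-1}$. The matrix $a$ in (1) is diagonalizable with eigenvalues $\zeta,\zeta^{-1},1,1$. So (1) defines a representation
$$\rho_t:\Pi_n\to SL_4(\mathbb C)$$
with entries in $\mathbb Q(\zeta)[t^{\pm1}]$.

For arbitrary $X$, the characteristic polynomial of $ac$ is
$$\det(x^2-xX-A)=x^4-(\operatorname{tr}X)x^3+(\det X-\tau)x^2+\operatorname{tr}(A^{-1}X)\,x+1.$$
So (3) holds if and only if this polynomial equals
$$\chi_t(x)=x^4-tx^3-(1+\tau)x^2-t^{-1}x+1 .$$

**Lemma 2.2.** Let $u\in SL_4(\mathbb C)$ be diagonalizable with eigenvalues $\zeta,\zeta^{-1},1,1$, and let $c'$ be an involution. Put $P=\operatorname{im}(u-1)$. Suppose that $P+c'P=\mathbb C^4$, which is automatic if $\langle u,c'\rangle$ is irreducible. If $uc'$ has characteristic polynomial $\chi_t$ and $d(t)\neq0$, then $(u,c')$ is conjugate to $(\rho_t(a),c)$.

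*Proof.* Take an eigenbasis $e_1,e_2$ of $P$. In the basis $e_1,e_2,c'e_1,c'e_2$, the pair has the form (1) for some $X$ satisfying (3). These equations force the diagonal entries of $X$ to be $p,q$, and the product of the other two to be $d$. Now rescale $e_2$. ∎

**Lemma 2.3.** We have $\rho_1\cong\sigma\otimes\bar\sigma$, which is the complexified holonomy in $SO(3,1)$. At $t_0=z-z^{-1}$, the composition factors of $\rho_{t_0}$ are $\sigma$ and $\bar\sigma$.

*Proof.* The representation $\sigma\otimes\bar\sigma$ is irreducible by Borel density. Let $c_0$ be the $2\times2$ swap matrix, and let $g=\sigma(a)c_0=\begin{pmatrix}z&\zeta\\1&0\end{pmatrix}$. Both $g\otimes\bar g$ and its inverse have trace $1$ and determinant $1$. Its square has trace $|y+2|^2=2\tau+3$. So its characteristic polynomial is $\chi_1$. Since $d(1)=(3-\tau)/(2-\tau)\neq0$, Lemma 2.2 applies with $c'=c_0\otimes c_0$.

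At $t_0$, equations (2) and (3) give $p=z$, $q=-\bar z$ and $d=0$. The first and third basis vectors then span a copy of $\sigma$. The quotient has the form (1) with $A=\bar\zeta$ and $X=-\bar z$, so it is isomorphic to $\bar\sigma$. ∎

**Comparison with Lee's family.** Let $u,c'$ be the two matrices displayed in [L1, §1], with $v>2$, and take $n=4$. Then $P$ is spanned by the last two basis vectors.

The upper right block of the involution $c'$ has determinant $(v^2-1)/4$, so $P+c'P=\mathbb C^4$. Its lower right block has determinant $-1/2$, so $\det X=-\frac12\det(A-1)=-1$. Finally, $\operatorname{tr}(u^{\pm1}c')=(v\mp\sqrt{v^2-4})/2$. Thus (3) holds with $t+t^{-1}=v$. By Lemma 2.2, Lee's group contains a conjugate of $\rho_t(\Pi_4)$ with index at most two.

## 3. Proof of Theorem 1(a)

The proofs of (a)–(c) use the hypothesis $n=2^m$ only through the next lemma. They apply to every $n\geq4$ for which its conclusion holds.

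**Lemma 3.1.** The number $3-\tau$ is not of the form $\alpha\bar\alpha$ with $\alpha\in\mathbb Q(\zeta)$.

*Proof.* The minimal polynomial of $\tau$ is $f_m$, where $f_2(x)=x$ and $f_{m+1}=f_m^2-2$. Hence $N_{\mathbb Q(\tau)/\mathbb Q}(3-\tau)=f_m(3)\equiv3\pmod 4$. If $3-\tau=\alpha\bar\alpha$, this integer equals $N_{\mathbb Q(\zeta)/\mathbb Q}(\alpha)$. Since $i\in\mathbb Q(\zeta)$, it is then a sum of two rational squares, which is impossible. ∎

**Lemma 3.2.** If $H<\Gamma_n$ is non-elementary, then $(\sigma,\bar\sigma)(H)$ is Zariski dense in $SL_2(\mathbb C)\times SL_2(\mathbb C)$.

*Proof.* Since $2-\tau=|1-\zeta|^2$, Lemma 3.1 shows that $d(1)$ is not of the form $\alpha\bar\alpha$. So
$$B=\left\{\begin{pmatrix}\alpha&\beta\\d(1)\bar\beta&\bar\alpha\end{pmatrix}:\alpha,\beta\in\mathbb Q(\zeta)\right\}$$
is a division algebra. At $t=1$ we have $q=\bar p$, so $\rho_1(\Pi_n)\subset M_2(B)$. By Gaussian elimination over $B$, every matrix with entries in $B$ has even complex rank. Therefore the fixed space in $\mathbb C^4$ of any subgroup of $\rho_1(\Pi_n)$ has even dimension.

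Both $\sigma(H)$ and $\bar\sigma(H)$ are Zariski dense in $SL_2(\mathbb C)$. If the lemma fails, Goursat's lemma shows that $\sigma$ and $\bar\sigma$ are projectively conjugate on $H$. They are then isomorphic on a subgroup $H_0$ of index at most two. So $\rho_1|_{H_0}\cong\operatorname{End}(\sigma|_{H_0})$. By Schur's lemma its fixed space has dimension one, a contradiction. ∎

Let $H<\Gamma_n$ be finitely generated and non-elementary. Consider three conditions on $\rho_t(H)$:

1. it spans $M_4(\mathbb C)$;
2. it preserves no nonzero alternating form;
3. it preserves no nonzero symmetric form.

By Lemmas 2.3 and 3.2, the Zariski closure of $\rho_1(H)$ is $SO_4(\mathbb C)$. So the first two conditions hold at $t=1$.

At $t=t_0$, the $H$-module of symmetric forms has a filtration with quotients $\operatorname{Sym}^2\sigma$, $\sigma\otimes\bar\sigma$ and $\operatorname{Sym}^2\bar\sigma$. By Lemma 3.2, none of these has a nonzero fixed vector. So the third condition holds at $t_0$.

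Each condition says that some minor, an element of $\mathbb Q(\zeta)[t^{\pm1}]$, is nonzero. Hence all three hold at every transcendental $t$.

Fix such a $t$, and let $L$ be the identity component of the Zariski closure of $\rho_t(H)$. Applying the above to the finite-index subgroup $H\cap\rho_t^{-1}(L)$ shows that $L$ is irreducible and preserves no nonzero bilinear form. The connected irreducible proper subgroups of $SL_4(\mathbb C)$ are, up to conjugacy, $\operatorname{Sym}^3SL_2$, $Sp_4$ and $SO_4$. Each preserves a form. Hence $L=SL_4(\mathbb C)$. ∎

## 4. Proof of Theorem 1(b) and (c)

We use two known results.

* Let $M$ be a closed hyperbolic 3-manifold. Every representation in the connected component of its holonomy in $\operatorname{Hom}(\pi_1M,SL_4(\mathbb R))$ is the discrete faithful holonomy of a strictly convex projective structure. Each nontrivial element has a unique eigenvalue of largest modulus and a unique one of smallest modulus, both simple [Ko, Be].
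* For a rank one Lie group, the faithful convex cocompact representations of $\pi_1M$ form an open set (see [GW]).

### Part (b)

**$SL_4(\mathbb R)$.** For $t>0$ we have $q=\bar p$ and $d>0$. A diagonal conjugation makes both off-diagonal entries of $X$ equal to $\sqrt d$. Then $A$ and $X$ lie in the algebra of matrices $\begin{pmatrix}\alpha&\beta\\\bar\beta&\bar\alpha\end{pmatrix}$, which is conjugate to $M_2(\mathbb R)$. So $(\rho_t)_{t>0}$ is conjugate to a real-analytic path in $\operatorname{Hom}(\Pi_n,SL_4(\mathbb R))$. It passes through the holonomy by Lemma 2.3, and the first result applies.

**$SU(3,1)$.** Let $|t|=1$ with $t$ near $1$. Then $\rho_t$ is irreducible and $d(t)\neq0$. The conjugate transpose inverse of $\rho_t(a)c$ again has characteristic polynomial $\chi_t$. By Lemma 2.2, $\rho_t$ is isomorphic to its conjugate dual.

So the invariant sesquilinear forms make up a line, which varies continuously with $t$ and is spanned by a Hermitian form. Up to sign, that form has signature $(3,1)$ at $t=1$, hence also nearby. After conjugation we get a continuous deformation of the holonomy in $SU(3,1)$, and the second result applies.

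**$Spin(5,1)$.** This group is $SL_2(\mathbb H)$, where $\mathbb H$ is the algebra of matrices $\begin{pmatrix}\alpha&\beta\\-\bar\beta&\bar\alpha\end{pmatrix}$. The number $t_0=z-\bar z$ is purely imaginary. For imaginary $t$ we have $q=-\bar p$ and $d\in\mathbb R$. Since $d(\pm i)\neq0$, the zero of $d$ at $t_0$ is simple. So $d>0$ on an imaginary interval ending at $t_0$.

On that interval, make both off-diagonal entries of $X$ equal to $\sqrt d$. Then $A,iX\in\mathbb H$, and conjugation by $\operatorname{diag}(i,i,1,1)$ puts $\rho_t$ in $SL_2(\mathbb H)$. As $t\to t_0$, the restriction to $\Gamma_n$ converges to a conjugate of $\sigma$ in $SL_2(\mathbb C)\subset SL_2(\mathbb H)$. This limit acts properly and cocompactly on a totally geodesic $\mathbf H^3\subset\mathbf H^5$, so the second result applies. ∎

### Part (c)

Exceptional parameters are algebraic by (a). To prove density, we find parameters at which two conjugates of $a$ have a common fixed vector. We work with the real form of $\rho_t$, $t>0$.

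*Step 1: a varying rotation angle.* For $x>0$ we have $\chi_t(-x)\ge(3-\tau)x^2>0$, so $\chi_t$ has no negative root. By Descartes' rule it has at most two positive roots.

Since $\chi_t(1)<0$ and $(\rho_t(a)c)^2=\rho_t(ab)$, the element $(ab)^n\in\Gamma_n$ is nontrivial. The eigenvalue statement above now shows that the roots of $\chi_t$ are $\lambda_+,\nu,\bar\nu,\lambda_-$, with
$$\lambda_+>|\nu|>\lambda_->0,\qquad\theta=\arg\nu\in(0,\pi).$$
They depend analytically on $t$.

As $t\to\infty$ we have $\chi_t(t^{-1/3}x)\to1-x^3$, so $\theta\to2\pi/3$. At $t=1$ the polynomial is palindromic, so $|\nu|=1$, but $\chi_1(e^{2\pi i/3})\neq0$. Hence $\theta$ is nonconstant, and by analyticity it is nonconstant on every interval.

*Step 2: a sign change.* Let $I\subset(0,\infty)$ be an open interval, and choose a transcendental $t_1\in I$. Let $\omega_t\in\Lambda^2\mathbb R^4$ represent the fixed plane of $\rho_t(a)$, continuously in $t$. Let $\pi_t$ be the spectral projection of $\Lambda^2(\rho_t(a)c)$ for its simple eigenvalue $\lambda_+\nu$.

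By (a), the orbit of $\omega_{t_1}$ spans $\Lambda^2\mathbb C^4$. So there are $\gamma,\delta\in\Pi_n$ such that
$$\kappa(t)=\rho_t(\gamma)\omega_t\wedge\pi_t\rho_t(\delta)\omega_t\in\Lambda^4\mathbb C^4=\mathbb C$$
is nonzero at $t_1$. Shrink $I$ to a nondegenerate compact interval on which $\kappa\ne0$. All eigenvalues of $\Lambda^2(\rho_t(a)c)$ other than $\lambda_+\nu$ and $\lambda_+\bar\nu$ have smaller modulus. Therefore, uniformly on $I$ as $N\to\infty$,
$$D_N(t):=\rho_t(\gamma)\omega_t\wedge\rho_t\big((ab)^N\delta\big)\omega_t=|\lambda_+\nu|^{2N}\Big(2\operatorname{Re}\big(\kappa e^{2iN\theta}\big)+o(1)\Big).$$
By Step 1, $D_N$ takes both signs on $I$ for large $N$. Fix such an $N$ and a zero $t_*\in I$.

*Step 3: the exceptional subgroup.* Let $H$ be generated by the conjugates of $a$ by $\gamma$ and by $(ab)^N\delta$. At $t_*$ their fixed planes intersect nontrivially, so $\rho_{t_*}(H)$ fixes a nonzero vector.

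Suppose $H$ were elementary. An elementary subgroup of a cocompact Kleinian group that is generated by rotations of order greater than two is finite. A finite subgroup fixes a nonzero vector at $t=1$. The dimension of its fixed space is an average of traces, so it is continuous, hence constant, in $t$. This would give $D_N\equiv0$, which is false.

So $H\cap\Gamma_n$ is non-elementary, and $\rho_{t_*}$ is not strongly dense. ∎

## 5. Deforming an abelian representation of a knot group

From now on $\Gamma$ is a hyperbolic knot group and $\lambda=e^\ell$ is admissible. Condition 1 implies that $\lambda$ is not a root of unity. We identify $G$ with its complex points.

Choose a maximal torus $T$ and simple roots $\alpha_1,\dots,\alpha_r$. Let $h\in\mathfrak t$ satisfy $\alpha_i(h)=1$ for all $i$, and put $m_0=\exp(\ell h)$. Then $\alpha(m_0)=\lambda^{\operatorname{ht}\alpha}\neq1$ for every root $\alpha$.

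A Wirtinger presentation gives
$$\Gamma=\langle\mu,\gamma_1,\dots,\gamma_k\mid R_1,\dots,R_k\rangle,$$
where $\mu$ is a meridian and $\gamma_j\in\Gamma'=\ker\phi$. For $(m,Z)\in T\times\mathfrak g^k$ near $(m_0,0)$, substitute $\mu\mapsto m$ and $\gamma_j\mapsto\exp Z_j$, and put
$$F(m,Z)=(\log R_j)_j\in\mathfrak g^k .$$
The zeros of $F$ are representations of $\Gamma$. The map $F$ is equivariant under the maximal compact subgroup of $T$, and $F(m,0)=0$.

By Fox calculus, $D_ZF(m,0)=\mathcal A(\operatorname{Ad}m)$, where $\mathcal A(s)$ is an Alexander matrix, with determinant $\Delta(s)$ up to a unit. Recall that $\Delta$ is symmetric and $\Delta(1)=\pm1$. So at $m_0$, the kernel $E$ and the cokernel each consist of one line of each weight $\pm\alpha_i$. Write $e=(x,y)\in E$, where $x_i$ and $y_i$ are the coordinates on the lines of weights $\alpha_i$ and $-\alpha_i$. Put $q_i=x_iy_i$.

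Choose $T$-invariant complements to the kernel and the image. By the implicit function theorem, the component of $F$ in the image vanishes exactly when
$$Z=e+\psi(m,e).$$
Here $\psi$ is holomorphic and equivariant, takes values in the complement of $E$, and satisfies $\psi(m,0)=0$.

Equivariance and the linear independence of the $\alpha_i$ force the remaining equations to have the form
$$x_if_i(m,q)=0,\qquad y_ig_i(m,q)=0\qquad(1\le i\le r).\tag{4}$$
The function $f_i(m,0)$ is a Schur complement of $\mathcal A(\alpha_i(m))$, so it is a unit times $\Delta(\alpha_i(m))$. The $\alpha_i$ are local coordinates on $T$. In them, $\partial f/\partial m$ is diagonal and invertible at $(m_0,0)$. Hence $f=0$ has a unique local solution $m=m(q)$.

For $e$ in a small polydisc $U\subset E$, put
$$\rho_e=\big(m(q),\,e+\psi(m(q),e)\big).$$
These points form a connected complex manifold $\mathcal S$ of dimension $2r$. Equivariance of $\psi$ also gives the following.

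**(P)** If a zero of $F$ has $x_i=0$, then its image lies in the proper parabolic subgroup $P_i^-$ whose roots have $\alpha_i$-coefficient at most $0$.

By (P) and (4), *every zero of $F$ near $(m_0,0)$ with Zariski dense image lies in $\mathcal S$.*

**Proposition 5.1.** Every $\rho_e$ is a representation.

*Proof.* Take $e$ with $y=0$ and all $x_i\ne0$. Then $q=0$ and $m=m_0$, so (4) holds and $\rho^+=\rho_e$ is a representation.

Near $\rho^+$ the $x_i$ are units, so the equations $F=0$ include defining equations for $\mathcal S$. Thus the zero set of $F$ is locally contained in $\mathcal S$, and $\dim\ker dF\le2r$ at $\rho^+$. Dropping the condition that the meridian lie in $T$ gives
$$\dim Z^1(\Gamma,\mathfrak g)\le 2r+(\dim G-r),$$
with coefficients twisted by $\operatorname{Ad}\rho^+$.

The $Z_j$ lie in the sum of the positive root spaces, and every simple root occurs in some $Z_j$. An invariant vector lies in $\mathfrak t$ and commutes with all $Z_j$, so it is zero. Hence $H^0(\Gamma,\mathfrak g)=0$ and $\dim H^1(\Gamma,\mathfrak g)\le r$. The knot exterior $M$ is aspherical with Euler characteristic zero, so $\dim H^2(\Gamma,\mathfrak g)=\dim H^1(\Gamma,\mathfrak g)$.

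The longitude lies in $\Gamma'$, so its image is unipotent. It commutes with $m_0$, so it is trivial. The cohomology of $\partial M$ therefore has dimensions $r,2r,r$. The restriction
$$H^2(\Gamma,\mathfrak g)\to H^2(\partial M,\mathfrak g)$$
is onto, since $H^3(M,\partial M;\mathfrak g)\cong H^0(\Gamma,\mathfrak g)^*=0$. It is thus an isomorphism, and $\dim H^1(\Gamma,\mathfrak g)=r$.

The scheme $\operatorname{Hom}(\mathbb Z^2,G)$ is smooth at $(m_0,1)$. Indeed, its tangent space has dimension $\dim G+r$, and so does the set of conjugates of $T\times T$. The obstructions to extending infinitesimal deformations of $\rho^+$ lie in $H^2(\Gamma,\mathfrak g)$ and are natural under restriction. They vanish on $\partial M$, so they vanish. Hence $\operatorname{Hom}(\Gamma,G)$ is smooth of dimension $\dim G+r$ at $\rho^+$.

Requiring the meridian to lie in $T$ imposes $\dim G-r$ equations. So the zero set of $F$ has dimension at least $2r$ at $\rho^+$, and it contains an open subset of $\mathcal S$. By the identity theorem it contains $\mathcal S$. ∎

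For $J\subset\{1,\dots,r\}$, let $G_J$ be the semisimple group generated by the root subgroups of $\pm\alpha_i$, $i\in J$. Let
$$U_J=\{e\in U: x_i=y_i=0\text{ for all }i\notin J\}.$$
For $e\in U_J$, equivariance gives $\rho_e(\Gamma)\subset TG_J$. Hence $\rho_e(\Gamma')\subset G_J$.

For $J\neq\emptyset$, let $\iota_J:SL_2\to G_J$ be a principal homomorphism in standard position. It maps $\operatorname{diag}(s,s^{-1})$ to an element of $T$ on which $\alpha_i=s^2$ for $i\in J$. Its derivative maps the upper nilpotent generator to a sum of nonzero root vectors, one for each $\alpha_i$ with $i\in J$.

**Lemma 5.2.** If $J\ne\emptyset$, there are $e\in U_J$ and a faithful $\sigma:\Gamma\to SL_2(\mathbb C)$ such that $\rho_e=\iota_J\sigma$ on $\Gamma'$.

*Proof.* Take $\sigma$ faithful and close to $\sigma_0$. After a small conjugation, $\sigma(\mu)$ is diagonal. Let $m\in T$ be near $m_0$, with $\alpha_i(m)=\alpha_i(\iota_J\sigma(\mu))$ for $i\in J$. Then $z=m\,\iota_J\sigma(\mu)^{-1}$ centralizes $G_J$, so
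$$\gamma\mapsto z^{\phi(\gamma)}\iota_J\sigma(\gamma)$$
is a representation. It is a zero $(m,Z)$ of $F$, and $Z\in\mathfrak g_J^k$ does not depend on the choice of $m$. The $E$-component $e$ of $Z$ lies in $U_J$.

By the implicit function theorem, we can choose the free coordinates $\alpha_i(m)$, $i\notin J$, so that $f_i(m,q)=0$ for $i\notin J$.

For $i\in J$, the Zariski closure of the image contains $\iota_J(SL_2)$, which is not contained in $P_i^-$. So $x_i\neq0$ by (P), and $f_i(m,q)=0$ by (4). Thus $m=m(q)$, and the representation is $\rho_e$. ∎

## 6. Proof of Theorem 2

**Lemma 6.1.** Let $L\subset G$ be an algebraic subgroup. Suppose it contains a principal $SL_2$ and, for each $j$, a conjugate of $G_{\{1,\dots,r\}\setminus\{j\}}$. Then $L=G$.

*Proof.* Conjugate $L$ so that the principal $SL_2$ is in standard position. Then $h\in\mathfrak l$. Its centralizer in $\mathfrak l$ is $\mathfrak s=\mathfrak l\cap\mathfrak t$, which is therefore the Lie algebra of a maximal torus of $L$.

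If $\mathfrak s=\mathfrak t$, then $\mathfrak l$ contains every root component of the two principal nilpotents. These generate $\mathfrak g$, and we are done.

Suppose $\mathfrak s\neq\mathfrak t$. Let $\varpi_j$ be the fundamental weights. The hyperplane $\ker\varpi_j\subset\mathfrak t$ is a Cartan subalgebra for $G_{\{1,\dots,r\}\setminus\{j\}}$. So $\mathfrak s$ is a hyperplane, and it is $G$-conjugate to $\ker\varpi_j$ for every $j$. As $\mathfrak s$ contains the regular element $h$, the conjugating elements normalize $T$.

Hence every $\varpi_j$ is Weyl conjugate to a real multiple of $\varpi_1$. Each of $\pm\varpi_1$ has exactly one dominant conjugate, so $r\le2$. It follows that $r=2$ and $\mathfrak s=\mathbb Ch$.

Every irreducible submodule of $\mathfrak g$ under the principal $\mathfrak{sl}_2$ has a zero weight. So $\mathfrak l$ is the principal $\mathfrak{sl}_2$ itself, and it must be conjugate to $\mathfrak g_{\{1\}}$. This is impossible, since the former has zero centralizer and the latter does not. ∎

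We need the following facts about a complex reductive group $G$ and the quotient $\pi:G^2\to G^2/\!\!/G$ by conjugation. Reductive groups here may be disconnected.

* A pair has closed orbit if and only if it generates a subgroup with reductive Zariski closure [Ri].
* For a reductive subgroup $L$, the map $L^2/\!\!/L\to G^2/\!\!/G$ is finite [V]. In particular $C_L=\pi^{-1}(\pi(L^2))$ is Zariski closed.
* There are only countably many conjugacy classes of reductive subgroups. This is a standard consequence of the rigidity of homomorphisms from reductive groups.

For connected semisimple $G$ they have two consequences.

**(A)** A pair that does not generate a Zariski dense subgroup lies in $C_L$ for some proper reductive $L$. Indeed, either the closure of that subgroup is reductive, or it lies in a proper parabolic subgroup. In the second case the pair degenerates under conjugation into a Levi subgroup.

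**(B)** If a pair in $C_L$ generates a subgroup with reductive closure, then it is conjugate into $L$. Indeed, its fibre of $\pi$ contains a pair in $L^2$ with closed $L$-orbit. Both pairs have closed $G$-orbit, and a fibre contains only one closed orbit.

**Proposition 6.2.** Let $H<\Gamma'$ be free of rank two, and let $J\subset\{1,\dots,r\}$. Then $\rho_e(H)$ is Zariski dense in $G_J$ for all $e\in U_J$ outside a countable union of proper analytic subsets.

*Proof.* We use induction on $|J|$. The empty case is trivial.

For a proper reductive $L\subset G_J$, let $W_L$ be the set of $e\in U_J$ for which $\rho_e$ sends a fixed basis of $H$ into $C_L\subset G_J^2$. This set is analytic and depends only on the conjugacy class of $L$. By (A), it suffices to show that $W_L\ne U_J$.

Suppose $W_L=U_J$. By Lemma 5.2, some $e\in U_J$ gives Zariski closure $\iota_J(SL_2)$. By induction, for each $j\in J$ some $e\in U_{J\setminus\{j\}}\subset U_J$ gives Zariski closure $G_{J\setminus\{j\}}$. By (B), $L$ contains conjugates of all these groups. Lemma 6.1, applied to $G_J$, gives $L=G_J$, a contradiction. ∎

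Every non-elementary subgroup of $\Gamma$ contains a rank two free subgroup of $\Gamma'$, and there are countably many of these. Taking $J=\{1,\dots,r\}$, we conclude that *$\rho_e$ is strongly dense for all $e\in U$ outside a countable union of proper analytic subsets.*

It remains to find real points. We first choose $T$, defined over $\mathbb R$, and the simple roots so that $m_0\in G(\mathbb R)$.

* If $G$ is split and $\lambda>0$, take $T$ split and $\ell$ real.
* If $|\lambda|=1$, then $\ell$ is imaginary. The Lie algebra of a maximal compact subgroup of $G(\mathbb R)$ contains an element $\xi$ that is regular in $\mathfrak g$ [Kn, Prop. 6.60]. Let $T$ be its centralizer, and call $\alpha$ positive when $\alpha(\xi)\in i\mathbb R_{>0}$. Complex conjugation exchanges the positive and negative root spaces, so $\bar h=-h$. Thus $\ell h$ is real.

Complex conjugation now fixes $(m_0,0)$ and preserves the set of zeros of $F$ with Zariski dense image. Near $(m_0,0)$, that set is contained in $\mathcal S$ and is dense in it. So conjugation is an antiholomorphic involution of the germ of $\mathcal S$.

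In suitable local coordinates, the fixed set of such an involution is $\mathbb R^{2r}\subset\mathbb C^{2r}$. A proper analytic subset of $U$ meets this fixed set in measure zero. Hence almost every fixed point is a strongly dense representation into $G(\mathbb R)$. As noted in Section 1, it is faithful. ∎

## 7. Proof of Corollary 3

**Lemma 7.1.** For a hyperbolic two-bridge knot of prime determinant $p$, every root $\lambda$ of $\Delta$ satisfies condition 2 of admissibility.

*Proof.* The group is generated by two meridians $a,b$. By Riley [Ry], the assignment
$$a\mapsto\begin{pmatrix}s&1\\0&s^{-1}\end{pmatrix},\qquad b\mapsto\begin{pmatrix}s&0\\y&s^{-1}\end{pmatrix}$$
is a representation exactly when $\Phi(s,y)=0$. Here $\Phi\in\mathbb Z[s^{\pm1}][y]$ is monic of degree $(p-1)/2$ in $y$, and $\Phi(s,0)$ is a unit times $\Delta(s^2)$. Every irreducible representation into $SL_2(\mathbb C)$ is conjugate to one of these.

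The dihedral quotient of order $2p$ lifts to a solution with $s=i$. For this solution, $2-y=\operatorname{tr}(ab^{-1})$ generates $\mathbb Q(\cos(2\pi/p))$, so $y$ has degree $(p-1)/2$ over $\mathbb Q(i)$. Hence $\Phi(i,y)$ is irreducible over $\mathbb Q(i)$, and $\Phi$ is irreducible over $\mathbb Q(s)$.

The representation over the domain $R=\mathbb Q[s^{\pm1},y]/(\Phi)$ is faithful, because it specializes to a lift of the holonomy. A solution with $s$ transcendental embeds $R$ in $\mathbb C$, so it is faithful too.

Such solutions accumulate at $(\lambda^{1/2},0)$, by continuity of roots. Conjugate them by diagonal matrices so that both off-diagonal entries equal $\sqrt y$. They then converge to $\sigma_0$. ∎

For $j\ge2$, the twist knot with $2j+1$ crossings is a hyperbolic two-bridge knot. It has
$$\Delta(s)=js^2-(2j-1)s+j$$
and determinant $4j-1$. The roots $\lambda^{\pm1}$ are simple and lie on the unit circle. They are not algebraic integers, hence not roots of unity, so condition 1 holds.

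For the infinitely many $j$ with $4j-1$ prime, Lemma 7.1 shows that $\lambda$ is admissible, and Theorem 2 applies to every $G$. The case $j=2$ is $5_2$. These knot complements are pairwise incommensurable by [RW].

The figure-eight knot has determinant $5$ and $\Delta(s)=s^2-3s+1$. So $\lambda=(3+\sqrt5)/2$ is admissible, and Theorem 2 applies to every split $G$. ∎
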